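\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsthm, amssymb, fullpage}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Def}[Prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Red}{\operatorname{Red}}
\newcommand{\Sch}{\mathfrak{S}}
\newcommand{\NN}{\mathbb{N}}

\title[Fully packed loops and Schubert polynomials]{Fully Packed Loops, Schubert Polynomials and the Positivity Conjecture of Fonseca and Nadeau}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The number of fully packed loop configurations whose link pattern consists of a fixed pattern $\pi$ surrounded by $m$ nested arches is a polynomial $A_\pi(m)$. Triangular fully packed loop configurations were introduced to study these polynomials. In 2010, Fonseca and Nadeau conjectured that the coefficients of $A_\pi$ are nonnegative. This article proves the conjecture, together with its refinement by a loop weight $\tau$. It is shown that $A_\pi(m)$ is a nonnegative integer combination of principal specializations of Schubert polynomials, which turns it into a sum of products of positive linear factors indexed by reduced words. The proof rests on a second result: a single constant term formula, with one factor for each pair of points, for the number of fully packed loop configurations with any given link pattern.
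\end{abstract}

\maketitle

\section{Introduction}

A \textit{fully packed loop configuration} (FPL) of size $n$ is a subgraph of the $n\times n$ grid, with $4n$ external edges attached, in which all $n^2$ vertices have degree $2$ and the external edges are alternately used and unused. FPLs are in bijection with alternating sign matrices. The paths of an FPL join its $2n$ used external edges in pairs, and the resulting noncrossing matching is its \textit{link pattern}. The number of FPLs with link pattern $\pi$ is denoted by $A_\pi$.

Let $\pi\cup m$ be the pattern $\pi$ surrounded by $m$ nested arches. Zuber~\cite{Zuber} conjectured that $A_{\pi\cup m}$ is the value at $t=m$ of a polynomial $A_\pi(t)$, and this was proved in~\cite{CKLN}; see~\cite{Aigner} for an extension. That proof writes $A_\pi(t)$ as a combination of hook-content polynomials whose weights count \textit{triangular fully packed loop configurations} (TFPLs). TFPLs have since been studied for the information they carry about $A_\pi(t)$ \cite{Thapper,Nadeau1,WielandDrift}. Those of excess $0$ are counted by Littlewood--Richardson coefficients~\cite{Nadeau2}, those of excess $1$ were enumerated by Fischer and Nadeau~\cite{TFPL}, and Beil~\cite{Beil} expressed the number of those of excess $2$ through stable TFPLs. The hook-content polynomials in this expansion are evaluated at a negatively shifted argument, so the expansion does not reveal the signs of the coefficients of $A_\pi(t)$.

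A second approach comes from the Razumov--Stroganov correspondence, proved by Cantini and Sportiello~\cite{CanSport}. It identifies $A_\pi$ with the value at $\tau=1$ of a polynomial $\Psi_\pi(\tau)$ obtained from the quantum Knizhnik--Zamolodchikov ($q$KZ) equation. There is again a polynomial $\Psi_\pi(\tau,t)$ with $\Psi_\pi(\tau,m)=\Psi_{\pi\cup m}(\tau)$, see~\cite{FZJ}, and $A_\pi(t)=\Psi_\pi(1,t)$. Di Francesco and Zinn-Justin~\cite{DFZJ} gave constant term formulas for certain linear combinations of the $\Psi_\pi(\tau)$. To isolate one link pattern, a matrix of Catalan size has to be inverted, and this introduces signs.

Fonseca and Nadeau conjectured that $A_\pi(t)$ nevertheless has nonnegative coefficients \cite[Conjecture~3.12]{FN}, and that the same holds for $\Psi_\pi(\tau,t)$ \cite[Section~6]{FN}. They checked the first statement for $n\leq 8$ and proved it for the subleading coefficient. Fonseca~\cite{Fonseca} later established their conjectured factorization of the values at negative integers. To my knowledge, the positivity conjecture has remained open. The main result of this article is a formula that proves it.

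The following notation is needed. Let $\pi$ be a link pattern on the points $1,\dots,2n$.
\begin{itemize}
\item[--] The left ends of the arches, called \textit{openers}, are $o_1<\dots<o_n$. The right ends, called \textit{closers}, are $c_1>\dots>c_n$.
\item[--] The permutation $w_\pi\in S_n$ is defined by $w_\pi(i)=j$ if $c_i$ is joined to $o_j$.
\item[--] $Y_\pi$ is the set of pairs $(j,i)$ with $o_j<c_i$, and $d(\pi)$ is the number of pairs with $c_i<o_j$.
\item[--] For a permutation $w$, its length is $\ell(w)$, its set of reduced words is $\Red(w)$, and its Schubert polynomial is $\Sch_w$. The permutation $1^m\times w$ fixes $1,\dots,m$ and sends $m+i$ to $m+w(i)$.
\end{itemize}

\begin{Thm}\label{Thm:Main}
For every link pattern $\pi$ of size $n$ there are nonnegative integers $c_{\pi,w}$, given explicitly in Definition~\ref{Def:c}, such that
\[
A_{\pi\cup m}=\sum_{w\in S_n}c_{\pi,w}\,\Sch_{1^m\times w}(1,\dots,1)\qquad\text{for all }m\geq0,
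\]
and
\begin{equation}\label{Eq:Main}
\Psi_\pi(\tau,t)=\sum_{w\in S_n}c_{\pi,w}\,\frac{\tau^{\ell(w)}}{\ell(w)!}\sum_{(i_1,\dots,i_{\ell(w)})\in\Red(w)}(t+i_1)\cdots(t+i_{\ell(w)}).
\end{equation}
One has $c_{\pi,w_\pi}=1$, and $c_{\pi,w}=0$ for $w\neq w_\pi$ unless $d(\pi)-\ell(w)$ is positive and even. In particular, $A_\pi(t)$ and $\Psi_\pi(\tau,t)$ have nonnegative coefficients.
\end{Thm}

For example, for $\pi=()()()$ only $w=321$ and $w=213$ contribute, and
\[
\Psi_\pi(\tau,t)=\frac{\tau^3}{6}\Big((t+1)(t+2)(t+1)+(t+2)(t+1)(t+2)\Big)+\tau(t+1),
\]
which agrees with~\cite[Section~4.2]{FZJ}. For $\pi=()()()()$ the contributing permutations are $4321$, $3241$, $4213$, $3412$ and $2143$, each with coefficient $1$. They give $A_\pi(t)=7,42,169$ for $t=0,1,2$.

The starting point of the proof is a formula for an individual link pattern in which no change of basis occurs. Here $\CT$ denotes the constant term.

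\begin{Thm}\label{Thm:CT}
Let $\pi$ be a link pattern of size $n$ and $\tau=-q-q^{-1}$. Then
\begin{equation}\label{Eq:CT}
\Psi_\pi(\tau)=\CT_{a,b}\ \prod_{j<j'}\Big(1-\frac{a_j}{a_{j'}}\Big)\prod_{i<i'}\Big(1-\frac{b_i}{b_{i'}}\Big)\,
\frac{\prod_{(j,i)\notin Y_\pi}\big(a_j^{-1}-b_i^{-1}\big)}{\prod_{(j,i)\in Y_\pi}\big(1+qa_j-q^{-1}b_i\big)},
\end{equation}
where all indices run from $1$ to $n$ and the inverse of the denominator is expanded as a power series. For $q=e^{2\pi\mathrm{i}/3}$ the right-hand side equals $A_\pi$.
\end{Thm}

Theorem~\ref{Thm:CT} is proved in Section~\ref{Sec:CT}, with arbitrary spectral parameters. In Section~\ref{Sec:Schubert} it is shown that replacing the denominator of~\eqref{Eq:CT} by two Cauchy kernels produces the double Schubert polynomial of $w_\pi$. In Section~\ref{Sec:Proof} the two kernels are merged into the original denominator by a linear form that is nonnegative on products of Schubert polynomials, and Theorem~\ref{Thm:Main} follows.

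Several ideas are taken from elsewhere. Identifying an integral with a $q$KZ solution through the wheel condition is the method of~\cite{DFZJ}. The shape of~\eqref{Eq:CT} was suggested by the conjectures of Knutson and Zinn-Justin on conormal varieties~\cite{KZJ} and by the description of Nash blow-ups and Mather classes of Grassmannian Schubert varieties~\cite{RSW,MS}, although no geometry is used below. The expansion of Cauchy kernels on Young diagrams is due to Lascoux~\cite{Lascoux}. Fomin and Kirillov~\cite{FK} applied Macdonald's reduced word identity with shifted letters to plane partitions. Through their result, the term $w=w_\pi$ of~\eqref{Eq:Main} recovers MacMahon's box formula when $\pi$ consists of two bundles of nested arches side by side.

Theorem~\ref{Thm:Main} also confines the real roots of $A_\pi(t)$ to the interval $[1-n,-1]$, see Corollary~\ref{Cor:Roots}. The conjecture of~\cite{FN} that all real roots are integers is not settled here. It would be interesting to find a bijective proof of Theorem~\ref{Thm:Main}, perhaps by means of Wieland drift.

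\section{Preliminaries}\label{Sec:Prelim}

\subsection{Link patterns}
The number $d(\pi)$ counts the pairs of arches of $\pi$ that are not nested, so $d(\pi)=\ell(w_\pi)$. Since $o_j\leq 2j-1$ and $c_i\geq 2n-2i+2$, the set $Y_\pi$ is a Young diagram in the $n\times n$ square which contains the staircase
\[
\delta=\{(j,i): i+j\leq n+1\}.
\]
The first coordinate is regarded as the row index, and the transpose of a diagram $Y$ is denoted by $Y'$. A nonempty link pattern is either a concatenation $\pi_1\pi_2$ of two nonempty patterns or of the form $\rho\cup1$. One has $w_{\rho\cup m}=1^m\times w_\rho$. An arch that joins two consecutive points is called \textit{small}.

\subsection{The $q$KZ polynomials}
Let $q$ be a generic complex number and $\tau=-q-q^{-1}$. A \textit{wheel polynomial} is a homogeneous polynomial of degree $n(n-1)$ in $z_1,\dots,z_{2n}$ that vanishes whenever $z_l=q^2z_k=q^4z_h$ for some $h<k<l$. For a link pattern $\rho$, let $q^\rho$ be the point whose $k$-th coordinate is $q^{-1}$ if $k$ is an opener of $\rho$ and $q$ otherwise.

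\begin{Prop}[{\cite{Pasquier,DFZJ,CanSport}; see \cite[Theorem~1]{KZJ} and \cite[Section~3]{FZJ}}]\label{Prop:qKZ}
A wheel polynomial is determined by its values at the points $q^\rho$. The components $\Psi_\pi(z)$ of the minimal polynomial solution of the $q$KZ equation are the wheel polynomials with
\[
\Psi_\pi(q^\rho)=\begin{cases}\tau^{d(\pi)}&\text{if }\rho=\pi,\\0&\text{otherwise.}\end{cases}
\]
The value $\Psi_\pi(\tau):=\Psi_\pi(1,\dots,1)$ is a polynomial in $\tau$, and its value at $\tau=1$ is $A_\pi$.
\end{Prop}

\subsection{Schubert polynomials}
Let $s_i$ be the transposition $(i,i+1)$, and let $\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$ act on the variables $x$. The double Schubert polynomials of $S_n$ are defined by $\Sch_{n\cdots21}(x;y)=\prod_{k+l\leq n}(x_k-y_l)$ and by $\Sch_{ws_i}=\partial_i\Sch_w$ if $w(i)>w(i+1)$. One sets $\Sch_w(x)=\Sch_w(x;0)$. The polynomial $\Sch_w(x;y)$ is homogeneous of degree $\ell(w)$ and does not change when the same constant is added to all $x_k$ and $y_l$.

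For $u\in S_{n_2}$ and $v\in S_{n_1}$, let $u\ominus v$ be the permutation with one-line notation $u(1)+n_1,\dots,u(n_2)+n_1,v(1),\dots,v(n_1)$. Then
\begin{equation}\label{Eq:Skew}
\Sch_{u\ominus v}(x;y)=\Sch_u(x_1,\dots,x_{n_2};y_{n_1+1},\dots)\ \Sch_v(x_{n_2+1},\dots;y_1,\dots,y_{n_1})\prod_{k\leq n_2,\ l\leq n_1}(x_k-y_l).
\end{equation}
Indeed, this is clear when $u$ and $v$ are the longest elements, and the last product commutes with $\partial_k$ for $k\neq n_2$.

In what follows, $w=v\cdot u$ means that $w=vu$ and $\ell(w)=\ell(v)+\ell(u)$, and likewise for three factors. These standard identities will be used, see~\cite{Macdonald,FS}:
\begin{gather}
\Sch_w(x;y)=\sum_{w=v\cdot u}\Sch_v(z;y)\,\Sch_u(x;z),\label{Eq:Cauchy}\\
\Sch_w(0;-y)=\Sch_{w^{-1}}(y),\qquad \Sch_{1^m\times w}(\underbrace{0,\dots,0}_m,x)=\Sch_w(x),\label{Eq:Stable}\\
\Sch_w(1,\dots,1)=\frac1{\ell(w)!}\sum_{(i_1,\dots,i_{\ell(w)})\in\Red(w)}i_1\cdots i_{\ell(w)}.\label{Eq:Macdonald}
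\end{gather}
The last one is Macdonald's identity \cite[(6.11)]{Macdonald}.

\subsection{Key polynomials and Cauchy kernels}
Let $\varpi_if=\partial_i(x_if)$. For $\alpha\in\NN^n$, the \textit{key polynomial} $\kappa_\alpha$ and the \textit{atom} $\widehat\kappa_\alpha$ both equal $x^\alpha$ if $\alpha$ is weakly decreasing. The others are determined by
\[
\kappa_{s_i\alpha}=\varpi_i\kappa_\alpha,\qquad\widehat\kappa_{s_i\alpha}=(\varpi_i-1)\widehat\kappa_\alpha\qquad\text{if }\alpha_i>\alpha_{i+1}.
\]
If $\alpha_i\leq\alpha_{i+1}$, then $\varpi_i\kappa_\alpha=\kappa_\alpha$. Each of the two families is a basis of $\mathbb{Z}[x_1,\dots,x_n]$.

For a Young diagram $Y$, set
\[
K_Y(a,x)=\prod_{(j,i)\in Y}(1-a_jx_i)^{-1}.
\]
The reversal of $\alpha$ is denoted by $\overleftarrow{\alpha}$.

\begin{Prop}\label{Prop:Keys}
\begin{enumerate}
\item \textnormal{\cite{LS,RS}} Every key polynomial is a sum of distinct atoms. For $w\in S_n$, the polynomial $\Sch_w(x)$ is a nonnegative integer combination of the $\kappa_\alpha(x)$, $\alpha\in\NN^n$.
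\item \textnormal{\cite{Lascoux,FL}} $K_\delta(a,x)=\sum_{\alpha\in\NN^n}\widehat\kappa_\alpha(a)\,\kappa_{\overleftarrow{\alpha}}(x)$.
\end{enumerate}
\end{Prop}

Now let $Y\supseteq\delta$ have exactly $n$ rows, of lengths $f_1\geq\dots\geq f_n$. Put $e_k=f_{n+1-k}\geq k$ and $h_j=f_j-(n+1-j)\geq0$, and define
\[
\partial_Y=(\partial_{e_1-1}\cdots\partial_1)(\partial_{e_2-1}\cdots\partial_2)\cdots(\partial_{e_n-1}\cdots\partial_n).
\]
The $k$-th bracket is the identity if $e_k=k$. The operator $\varpi_Y$ is the same product with each $\partial_i$ replaced by $\varpi_i$. Let $Y^+$ be obtained from $Y$ by adding one cell to each row. Finally, write
\[
\Delta(a)=\prod_{j<j'}(1-a_j/a_{j'}),\qquad \check a=(a_n^{-1},\dots,a_1^{-1}),\qquad a^h=a_1^{h_1}\cdots a_n^{h_n}.
\]

\begin{Lemma}\label{Lem:Kernel}
With all operators acting on $x$, the following hold.
\begin{enumerate}
\item $\varpi_YK_\delta(a,x)=K_Y(a,x)$ and $\partial_YK_\delta(a,x)=a^hK_Y(a,x)$.
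\item For every polynomial $F(x_1,\dots,x_n)$,
\[
\CT_a\,F(\check a)K_Y(a,x)\Delta(a)=\varpi_YF,\qquad \CT_a\,F(\check a)\,a^hK_Y(a,x)\Delta(a)=\partial_YF.
\]
\item If $f_1\leq n$, then $\partial_{Y^+}=\partial_1\partial_2\cdots\partial_n\,\partial_Y$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) One has
\[
\varpi_i\frac1{1-a_jx_i}=\frac1{(1-a_jx_i)(1-a_jx_{i+1})},\qquad \partial_i\frac1{1-a_jx_i}=\frac{a_j}{(1-a_jx_i)(1-a_jx_{i+1})}.
\]
So if row $j$ is the only row of length $i$, both operators add a cell to that row, and $\partial_i$ also produces a factor $a_j$. The brackets are applied in the order $k=n,\dots,1$. The $k$-th bracket lengthens row $n+1-k$ from $k$ to $e_k$. While it acts, the rows above have length at least $e_k$ and the rows below have length less than $k$, so the observation applies at each step.

(2) By (1) it suffices to treat $Y=\delta$. The only factor of $K_\delta$ containing $a_n$ is $(1-a_nx_1)^{-1}$, and $F(\check a)\Delta(a)$ is a polynomial in $a_n^{-1}$. Taking the constant term in $a_n$ therefore substitutes $x_1$ for $a_n^{-1}$. The resulting factor $\prod_{j<n}(1-a_jx_1)$ of $\Delta(a)$ cancels the remaining factors of $K_\delta$ that contain $x_1$. The claim follows by induction on $n$.

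(3) The braid relations give $\partial_1\cdots\partial_n\,\partial_i=\partial_{i+1}\,\partial_1\cdots\partial_n$ for $i<n$. Hence the right-hand side equals
\[
(\partial_{e_1}\cdots\partial_2)(\partial_{e_2}\cdots\partial_3)\cdots(\partial_{e_n}\cdots\partial_{n+1})\,\partial_1\partial_2\cdots\partial_n.
\]
The operator $\partial_k$ commutes with all brackets after the $k$-th. Moving it to the end of the $k$-th bracket, for $k=1,\dots,n$ in turn, yields $\partial_{Y^+}$.
\end{proof}

\section{A constant term formula for every link pattern}\label{Sec:CT}

The aim of this section is to prove Theorem~\ref{Thm:CT}. Fix $\pi$ and write $Y=Y_\pi$. The letters $o,o'$ stand for openers and $c$ for closers of $\pi$. A variable $\xi_k$ is attached to each point $k$, and it is also written as $\xi_{o_j}=a_j$ or $\xi_{c_i}=b_i$.

\begin{Def}
For a power series $\Phi(a,b)$, set
\[
\langle\Phi\rangle_\pi=\CT_{a,b}\ \Phi(a,b)\,\Delta(a)\Delta(b)\prod_{(j,i)\notin Y}\big(a_j^{-1}-b_i^{-1}\big).
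\]
For $\Phi$ holomorphic on a polydisc $D^{2n}$ and $z_1,\dots,z_{2n}\in D$, set
\[
I_\pi[\Phi](z)=\oint\frac{V(\xi)\,\Phi(\xi)}{\prod_{o}\prod_{l\leq o}(\xi_o-z_l)\ \prod_{c}\prod_{l\geq c}(\xi_c-z_l)}\ \prod_{k=1}^{2n}\frac{d\xi_k}{2\pi\mathrm{i}},
\qquad
V(\xi)=\prod_{o<o'}(\xi_{o'}-\xi_o)\prod_{c}\prod_{k>c}(\xi_c-\xi_k),
\]
where each $\xi_k$ runs counterclockwise along a circle in $D$ enclosing all $z_l$.
\end{Def}

Only the homogeneous part of $\Phi$ of degree $d(\pi)$ contributes to $\langle\Phi\rangle_\pi$. There are $o_j-1=(j-1)+\#\{i:(j,i)\notin Y\}$ points to the left of $o_j$, and $2n-c_i=(i-1)+\#\{j:(j,i)\notin Y\}$ points to the right of $c_i$. Hence, if $0\in D$,
\begin{equation}\label{Eq:Homog}
I_\pi[\Phi](0,\dots,0)=\langle\Phi\rangle_\pi.
\end{equation}

Call a permutation $\sigma\in S_{2n}$ \textit{admissible} if $\sigma(o)\leq o$ for all openers and $\sigma(c)\geq c$ for all closers. Write $z_\sigma=(z_{\sigma(1)},\dots,z_{\sigma(2n)})$.

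\begin{Lemma}\label{Lem:Functional}
\begin{enumerate}
\item For distinct $z_l$,
\begin{equation}\label{Eq:Residues}
I_\pi[\Phi](z)=\sum_{\sigma\text{ admissible}}\frac{V(z_\sigma)\,\Phi(z_\sigma)}{\prod_o\prod_{l\leq o,\,l\neq\sigma(o)}(z_{\sigma(o)}-z_l)\ \prod_c\prod_{l\geq c,\,l\neq\sigma(c)}(z_{\sigma(c)}-z_l)}.
\end{equation}
\item If $H$ is a power series that is symmetric in all $2n$ variables, then $\langle H\Phi\rangle_\pi=H(0)\langle\Phi\rangle_\pi$.
\item $\langle\Phi\rangle_{\pi\cup m}=\langle\Phi_0\rangle_\pi$, where $\Phi_0$ arises from $\Phi$ by setting the variables of the $m$ outer arches to zero.
\end{enumerate}
\end{Lemma}

\begin{proof}
The residue theorem gives a sum over all maps $\sigma$ that satisfy the two inequalities. If $o<c$, then $\sigma(o)\leq o<c\leq\sigma(c)$. For every other pair of points, $V$ contains the difference of the two variables. So only injective maps contribute, which proves (1).

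By (1), $I_\pi[H\Phi](z)=H(z)I_\pi[\Phi](z)$ for polynomials $H$ and $\Phi$ with $H$ symmetric. Letting $z$ tend to $0$ proves (2) for polynomials, and truncation gives the general case.

For (3), note that the factors multiplying $\Phi$ in $\langle\Phi\rangle_{\pi\cup1}$ contain no negative power of the two variables of the outer arch. Taking the constant term sets both to zero, and what remains are the factors belonging to $\pi$. Now iterate.
\end{proof}

The disc $D$ is now centred at $1$ and chosen so small that $q\xi\neq q^{-1}\xi'$ for all $\xi,\xi'\in D$. Define
\[
\Xi_\pi(z)=\prod_{k<l}(qz_k-q^{-1}z_l)\ \cdot\ I_\pi\Big[\prod_{o<c}\frac1{q\xi_o-q^{-1}\xi_c}\Big](z).
\]

\begin{Lemma}\label{Lem:Wheel}
$\Xi_\pi$ is a wheel polynomial.
\end{Lemma}

\begin{proof}
Expand $\Xi_\pi$ by~\eqref{Eq:Residues}. Since $\sigma(o)<\sigma(c)$ for $o<c$, the denominators $qz_{\sigma(o)}-q^{-1}z_{\sigma(c)}$ cancel distinct factors of the prefactor. Thus $\Xi_\pi$ is a rational function whose only possible poles are the hyperplanes $z_k=z_l$. All of these pass through $(1,\dots,1)$, where the integral is holomorphic. So $\Xi_\pi$ is a polynomial.

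By the count preceding~\eqref{Eq:Homog}, $I_\pi$ lowers the degree by $d(\pi)$. There are $n^2-d(\pi)$ pairs $o<c$. Hence $\Xi_\pi$ is homogeneous of degree $\binom{2n}2-(n^2-d(\pi))-d(\pi)=n(n-1)$.

Let $h<k<l$ and consider a generic point with $z_l=q^2z_k=q^4z_h$. The factors $qz_h-q^{-1}z_k$ and $qz_k-q^{-1}z_l$ both vanish there. In the summand indexed by $\sigma$, the first can be cancelled only if $\sigma^{-1}(k)$ is a closer, and the second only if $\sigma^{-1}(k)$ is an opener. Therefore every summand vanishes.
\end{proof}

\begin{Lemma}\label{Lem:Recursion}
On the hyperplane $z_{k+1}=q^2z_k$, the polynomial $\Xi_\pi$ vanishes unless $\{k,k+1\}$ is an arch of $\pi$. If it is an arch, and $\widehat\pi$ is obtained by removing it, then on this hyperplane
\begin{equation}\label{Eq:Recursion}
\Xi_\pi=(-q)^{k-n}\prod_{l<k}(qz_l-q^{-1}z_k)\prod_{l>k+1}(qz_{k+1}-q^{-1}z_l)\ \Xi_{\widehat\pi}(z_1,\dots,z_{k-1},z_{k+2},\dots,z_{2n}).
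\end{equation}
\end{Lemma}

\begin{proof}
At a generic point of the hyperplane, a summand survives only if $qz_k-q^{-1}z_{k+1}$ is cancelled. This requires $\sigma(o)=k$ and $\sigma(c)=k+1$ for some $o<c$. Then $k\leq o<c\leq k+1$, so $\{k,k+1\}$ is an arch of $\pi$ and $\sigma$ fixes $k$ and $k+1$.

The restrictions of these $\sigma$ to the other points are exactly the admissible permutations for $\widehat\pi$. The factors that involve neither $z_k$ nor $z_{k+1}$ form the corresponding summand of $\Xi_{\widehat\pi}$. It remains to compute the product of the other factors. Put $\xi=z_\sigma$.

First, each point $p\neq k,k+1$ contributes the factors that link $\xi_p$ to $z_k$ or $z_{k+1}$:
\begin{align*}
p<k\text{ an opener:}\quad&\frac{z_k-\xi_p}{q\xi_p-q^{-1}z_{k+1}}=-q^{-1},&
p>k+1\text{ an opener:}\quad&\frac{(\xi_p-z_k)(z_{k+1}-\xi_p)}{(\xi_p-z_k)(\xi_p-z_{k+1})}=-1,\\
p<k\text{ a closer:}\quad&\frac{(\xi_p-z_k)(\xi_p-z_{k+1})}{(\xi_p-z_k)(\xi_p-z_{k+1})}=1,&
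p>k+1\text{ a closer:}\quad&\frac{z_{k+1}-\xi_p}{qz_k-q^{-1}\xi_p}=q.
\end{align*}
The number of closers to the right of $k+1$ minus the number of openers to the left of $k$ is $n-k$. So these factors multiply to $(-1)^{n-1}q^{n-k}$.

Second, the prefactor and the denominators of~\eqref{Eq:Residues} for $o=k$ and $c=k+1$ contribute
\begin{align*}
\frac{(qz_l-q^{-1}z_k)(qz_l-q^{-1}z_{k+1})}{z_k-z_l}&=-q\,(qz_l-q^{-1}z_k)&&\text{for }l<k,\\
\frac{(qz_k-q^{-1}z_l)(qz_{k+1}-q^{-1}z_l)}{z_{k+1}-z_l}&=q^{-1}(qz_{k+1}-q^{-1}z_l)&&\text{for }l>k+1.
\end{align*}
The total constant is $(-1)^{n-1}q^{n-k}(-q)^{k-1}q^{k+1-2n}=(-q)^{k-n}$.
\end{proof}

\begin{Prop}\label{Prop:Inhomogeneous}
For every link pattern $\pi$ of size $n$ one has $\Xi_\pi(z)=(q-q^{-1})^{n(n-1)}\Psi_\pi(z)$.
\end{Prop}

\begin{proof}
By Lemma~\ref{Lem:Wheel} and Proposition~\ref{Prop:qKZ}, it suffices to compare the values at the points $q^\rho$. This is done by induction on $n$, the case $n=0$ being trivial. Choose a small arch $\{k,k+1\}$ of $\rho$. If it is not an arch of $\pi$, then $\pi\neq\rho$ and $\Xi_\pi(q^\rho)=0$ by Lemma~\ref{Lem:Recursion}.

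Otherwise apply~\eqref{Eq:Recursion}. Let $\rho$ have $\mu$ closers to the left of $k$ and $\nu$ openers to the right of $k+1$. Then $\mu+\nu=d(\rho)-d(\widehat\rho)$ and $\mu-\nu=k-n$. Each of these $\mu+\nu$ points gives the factor $q^2-q^{-2}=-\tau(q-q^{-1})$. Each opener to the left of $k$ gives $q^{-1}(q-q^{-1})$, and each closer to the right of $k+1$ gives $q(q-q^{-1})$. The powers of $q$ and the signs cancel against $(-q)^{k-n}$, so
\[
\Xi_\pi(q^\rho)=(q-q^{-1})^{2n-2}\,\tau^{d(\rho)-d(\widehat\rho)}\,\Xi_{\widehat\pi}(q^{\widehat\rho}).
\]
Since $\widehat\pi=\widehat\rho$ if and only if $\pi=\rho$, the induction hypothesis completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:CT}]
In Proposition~\ref{Prop:Inhomogeneous}, set all $z_l$ equal to $1$ and substitute $1+(q-q^{-1})\xi_k$ for $\xi_k$. Then $q\xi_o-q^{-1}\xi_c$ becomes $(q-q^{-1})(1+q\xi_o-q^{-1}\xi_c)$. By the degree count in the proof of Lemma~\ref{Lem:Wheel}, the total power of $q-q^{-1}$ is $n(n-1)$. Now~\eqref{Eq:Homog} gives
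\[
\Psi_\pi(\tau)=\Big\langle\prod_{(j,i)\in Y}(1+qa_j-q^{-1}b_i)^{-1}\Big\rangle_\pi .
\]
Both sides are Laurent polynomials in $q$, so the identity holds for all $q\neq0$. The value $q=e^{2\pi\mathrm{i}/3}$ corresponds to $\tau=1$.
\end{proof}

\section{Schubert polynomials as constant terms}\label{Sec:Schubert}

In this section the same linear form $\langle\,\cdot\,\rangle_\pi$ is shown to produce a double Schubert polynomial.

\begin{Prop}\label{Prop:Schubert}
Let $\pi$ be a link pattern and $Y=Y_\pi$. Then
\[
\Sch_{w_\pi}(x;y)=\big\langle K_Y(a,x)\,K_Y(y,b)\big\rangle_\pi .
\]
\end{Prop}

\begin{proof}
Denote the right-hand side by $N_\pi(x;y)$. The proof is by induction on the size, and the empty pattern is trivial.

\smallskip
\textit{Concatenation.} Let $\pi=\pi_1\pi_2$, with sizes $n_1,n_2\geq1$ and $n=n_1+n_2$. Then $w_\pi=w_{\pi_2}\ominus w_{\pi_1}$. Since $K_Y(y,b)=K_{Y'}(b,y)$, two applications of Lemma~\ref{Lem:Kernel}(2) give, for any link pattern,
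\[
N_\pi=\varpi_Y^{(x)}\,\varpi_{Y'}^{(y)}P_\pi,\qquad P_\pi(x;y)=\prod_{(j,i)\notin Y}(x_{n+1-j}-y_{n+1-i}),
\]
where the superscripts indicate the variables acted on. Every closer of $\pi_1$ precedes every opener of $\pi_2$, so
\[
P_\pi=P_{\pi_2}(x_1,\dots,x_{n_2};y_{n_1+1},\dots,y_n)\ P_{\pi_1}(x_{n_2+1},\dots,x_n;y_1,\dots,y_{n_1})\prod_{k\leq n_2,\ l\leq n_1}(x_k-y_l).
\]
The row lengths of $Y$ satisfy $e_k=e_k(\pi_2)\leq n_2$ for $k\leq n_2$, and $e_{n_2+k}=n_2+e_k(\pi_1)$ for $k\leq n_1$. Hence $\varpi_Y$ is the product of the operator of $\pi_2$ acting on $x_1,\dots,x_{n_2}$ and the operator of $\pi_1$ acting on $x_{n_2+1},\dots,x_n$. Likewise, $\varpi_{Y'}$ is the product of the operator of $\pi_1$ acting on $y_1,\dots,y_{n_1}$ and that of $\pi_2$ acting on $y_{n_1+1},\dots,y_n$.

All these operators commute with the last product in the display. So $N_\pi$ factors in the same way as $P_\pi$, and the claim follows from~\eqref{Eq:Skew} and the induction hypothesis.

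\smallskip
\textit{Nesting.} Let $\pi=\rho\cup1$. In this part $n$ is the size of $\rho$ and $Y=Y_\rho$. Name the variables of $N_\pi$ as $x_1,\dots,x_{n+1}$ and $y_0,y_1,\dots,y_n$, and put $y=(y_1,\dots,y_n)$. By Lemma~\ref{Lem:Functional}(3),
\[
N_\pi=\Big\langle K_{Y^+}(a,x)\,K_Y(y,b)\prod_{i=1}^n(1-y_0b_i)^{-1}\Big\rangle_\rho .
\]
The product $\prod_j(1-y_0a_j)\prod_i(1-y_0b_i)$ is symmetric in all $2n$ variables and has constant term $1$. By Lemma~\ref{Lem:Functional}(2), the factor $\prod_i(1-y_0b_i)^{-1}$ may therefore be replaced by $\prod_j(1-y_0a_j)=\prod_ja_j(a_j^{-1}-y_0)$.

After this replacement, the constant term in $b$ is the same as in $N_\rho$. It is a polynomial in the $a_j^{-1}$, so there is a polynomial $F(x_1,\dots,x_n)$ with coefficients in $\mathbb{Z}[y]$ such that
\[
\CT_b\ K_Y(y,b)\,\Delta(b)\prod_{(j,i)\notin Y}(a_j^{-1}-b_i^{-1})=F(\check a)\,a^h .
\]
Lemma~\ref{Lem:Kernel}(2), applied to $Y$ and to $Y^+$, yields
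\[
N_\rho=\partial_YF,\qquad N_\pi=\partial_{Y^+}\Big(F\prod_{k=1}^n(x_k-y_0)\Big).
\]
The operator $\partial_Y$ involves only $\partial_1,\dots,\partial_{n-1}$, so it commutes with $\prod_{k\leq n}(x_k-y_0)$. By Lemma~\ref{Lem:Kernel}(3), the induction hypothesis and~\eqref{Eq:Skew},
\[
N_\pi=\partial_1\cdots\partial_n\Big(\Sch_{w_\rho}(x_1,\dots,x_n;y)\prod_{k=1}^n(x_k-y_0)\Big)=\partial_1\cdots\partial_n\,\Sch_{w_\rho\ominus1}(x;y_0,y).
\]
The operators $\partial_n,\dots,\partial_1$ move the last entry $1$ of $w_\rho\ominus1$ to the front, one descent at a time. The result is the Schubert polynomial of $1\times w_\rho=w_\pi$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Proof}

Fix a link pattern $\pi$ of size $n$ and let $Y=Y_\pi$. The first step is to construct a linear form that merges two Cauchy kernels of shape $Y$ into one.

Each $\varpi_i$ sends key polynomials to key polynomials. So there is a map $\varphi\colon\NN^n\to\NN^n$ with
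\[
\varpi_{Y'}\,\kappa_{\overleftarrow{\alpha}}=\kappa_{\varphi(\alpha)},
\]
and $\varphi(\alpha)$ is a rearrangement of $\alpha$. Applying $\varpi_{Y'}$ in the variables $a$ to $K_\delta(b,a)$, and using Lemma~\ref{Lem:Kernel}(1) and Proposition~\ref{Prop:Keys}(2), gives
\begin{equation}\label{Eq:Expansion}
K_Y(a,b)=\sum_{\alpha\in\NN^n}\kappa_{\varphi(\alpha)}(a)\,\widehat\kappa_\alpha(b).
\end{equation}

\begin{Def}\label{Def:c}
Let $T$ consist of the lexicographically smallest element of each nonempty fibre of $\varphi$. Define a linear form $\Gamma$ on the polynomials in $x_1,\dots,x_n,y_1,\dots,y_n$ by
\[
\Gamma\big(\widehat\kappa_\alpha(x)\,\kappa_\gamma(y)\big)=\begin{cases}1&\text{if }\alpha\in T\text{ and }\gamma=\varphi(\alpha),\\0&\text{otherwise.}\end{cases}
\]
For $w\in S_n$, set
\[
c_{\pi,w}=\sum_{\substack{u,v\in S_n\\ w_\pi=v\cdot w\cdot u}}\Gamma\big(\Sch_u(x)\,\Sch_{v^{-1}}(y)\big).
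\]
\end{Def}

\begin{Lemma}\label{Lem:Gamma}
\begin{enumerate}
\item The numbers $c_{\pi,w}$ are nonnegative integers. One has $c_{\pi,w_\pi}=1$, and $c_{\pi,w}=0$ for $w\neq w_\pi$ unless $d(\pi)-\ell(w)$ is positive and even.
\item If $\Gamma$ is applied to each coefficient of a power series in $a$ and $b$, then
\[
\Gamma\big(K_Y(a,x)\,K_Y(y,b)\big)=K_Y(a,b).
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
By Proposition~\ref{Prop:Keys}(1), $\Sch_u$ is a nonnegative integer combination of atoms and $\Sch_{v^{-1}}$ is a nonnegative integer combination of key polynomials. So each term of $c_{\pi,w}$ is a nonnegative integer. Since $\varphi$ preserves the sum of the entries, a term vanishes unless $\ell(u)=\ell(v)$, and then $d(\pi)-\ell(w)=2\ell(u)$. Together with $\Gamma(1)=1$, this proves (1).

By~\eqref{Eq:Expansion}, the left-hand side of (2) equals
\[
\sum_{\alpha,\beta\in\NN^n}\kappa_{\varphi(\alpha)}(a)\,\widehat\kappa_\beta(b)\ \Gamma\big(\widehat\kappa_\alpha(x)\,\kappa_{\varphi(\beta)}(y)\big).
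\]
For each $\beta$ there is exactly one $\alpha\in T$ with $\varphi(\alpha)=\varphi(\beta)$. The sum therefore reduces to~\eqref{Eq:Expansion}.
\end{proof}

The next statement combines the results of the two preceding sections. In it, $\tau^{[m]}$ stands for $m$ copies of $\tau$, and $\tau+x$ stands for $(\tau+x_1,\dots,\tau+x_n)$.

\begin{Prop}\label{Prop:Bridge}
For all $m\geq0$,
\[
\Psi_{\pi\cup m}(\tau)=\Gamma\Big(\Sch_{1^m\times w_\pi}\big(\tau^{[m]},\tau+x;\ 0^{[m]},-y\big)\Big).
\]
\end{Prop}

\begin{proof}
Introduce the power series
\[
\widetilde a_j=\frac{a_j}{1+qa_j},\qquad\widetilde b_i=\frac{-b_i}{1-q^{-1}b_i}.
\]
They satisfy
\begin{align}
1+qa_j-q^{-1}b_i&=(1+qa_j)(1-q^{-1}b_i)(1-\widetilde a_j\widetilde b_i),\label{Eq:F1}\\
1-a_j(x_i-q)&=(1+qa_j)(1-\widetilde a_jx_i),\label{Eq:F2}\\
1-(q^{-1}-y_j)b_i&=(1-q^{-1}b_i)(1-y_j\widetilde b_i).\label{Eq:F3}
\end{align}
Set
\[
M=\prod_{j=1}^n(1+qa_j)^{-m}\prod_{i=1}^n(1-q^{-1}b_i)^{-m}\prod_{(j,i)\in Y}(1+qa_j)^{-1}(1-q^{-1}b_i)^{-1}.
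\]
Apply Theorem~\ref{Thm:CT} to $\pi\cup m$ and remove the outer arches by Lemma~\ref{Lem:Functional}(3). Each inner opener precedes all $m$ outer closers, and each inner closer follows all $m$ outer openers. With~\eqref{Eq:F1} this gives
\begin{equation}\label{Eq:PsiM}
\Psi_{\pi\cup m}(\tau)=\big\langle M\,K_Y(\widetilde a,\widetilde b)\big\rangle_\pi .
\end{equation}
Treating Proposition~\ref{Prop:Schubert} for $\pi\cup m$ in the same way, with~\eqref{Eq:F2} and~\eqref{Eq:F3}, gives
\begin{equation}\label{Eq:SchM}
\Sch_{1^m\times w_\pi}\big((-q)^{[m]},-q+x;\ (q^{-1})^{[m]},q^{-1}-y\big)=\big\langle M\,K_Y(\widetilde a,x)\,K_Y(y,\widetilde b)\big\rangle_\pi .
\end{equation}
Subtracting $q^{-1}$ from all arguments on the left of~\eqref{Eq:SchM} turns it into the Schubert polynomial in the statement.

The series $\widetilde a_j$ and $\widetilde b_i$ have no constant term, so only finitely many terms of the kernels contribute on the right. Hence $\Gamma$ commutes with $\langle\,\cdot\,\rangle_\pi$. By Lemma~\ref{Lem:Gamma}(2), it maps the right-hand side of~\eqref{Eq:SchM} to that of~\eqref{Eq:PsiM}.
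\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Apply~\eqref{Eq:Cauchy} twice, with the intermediate alphabets $(\tau,\dots,\tau)$ and $(0,\dots,0)$. The length-additive factorizations of $1^m\times w_\pi$ are obtained from those of $w_\pi$ by applying $1^m\times$ to each factor. By translation invariance, homogeneity and~\eqref{Eq:Stable},
\[
\Sch_{1^m\times w_\pi}\big(\tau^{[m]},\tau+x;\ 0^{[m]},-y\big)=\sum_{w_\pi=v\cdot w\cdot u}\Sch_{v^{-1}}(y)\ \tau^{\ell(w)}\,\Sch_{1^m\times w}(1,\dots,1)\ \Sch_u(x).
\]
Proposition~\ref{Prop:Bridge} and Definition~\ref{Def:c} now give
\[
\Psi_{\pi\cup m}(\tau)=\sum_{w\in S_n}c_{\pi,w}\,\tau^{\ell(w)}\,\Sch_{1^m\times w}(1,\dots,1).
\]
At $\tau=1$ this is the first formula of the theorem.

The reduced words of $1^m\times w$ are those of $w$ with $m$ added to every letter. So~\eqref{Eq:Macdonald} shows that~\eqref{Eq:Main} holds for every integer $t=m\geq0$, and hence as an identity of polynomials. The properties of the numbers $c_{\pi,w}$ are given by Lemma~\ref{Lem:Gamma}(1).
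\end{proof}

For example, let $\pi=()(()())()$, for which $w_\pi=52431$ and $\varphi$ is not injective. The permutations with $c_{\pi,w}\neq0$ are $52431$, $42351$, $42513$, $52314$, $32154$ and $21354$, and each has coefficient $1$. Their Schubert polynomials take the values $2,1,2,1,4,4$ at $(1,\dots,1)$. Thus $\Psi_\pi(\tau)=2\tau^8+4\tau^6+4\tau^4+4\tau^2$ and $A_\pi=14$.

Formula~\eqref{Eq:Main} gives somewhat more than the conjecture asks for.

\begin{Cor}\label{Cor:Roots}
Let $\pi$ be a link pattern of size $n$.
\begin{enumerate}
\item The coefficient of $t^k$ in $A_\pi(t)$ is strictly positive for $0\leq k\leq d(\pi)$.
\item The polynomials $\Psi_\pi(\tau,t-1)$ and $(-1)^{d(\pi)}\Psi_\pi(\tau,1-n-t)$ have nonnegative coefficients.
\item For every $\tau>0$, all real roots of $t\mapsto\Psi_\pi(\tau,t)$ lie in $[1-n,-1]$. In particular, this holds for $A_\pi(t)$.
\end{enumerate}
\end{Cor}

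\begin{proof}
The term $w=w_\pi$ of~\eqref{Eq:Main} gives (1). All letters of reduced words in $S_n$ lie between $1$ and $n-1$, and $\ell(w)\equiv d(\pi)\pmod 2$ whenever $c_{\pi,w}\neq0$. This gives (2). For $\tau>0$, the two polynomials in (2) are nonzero and therefore positive for $t>0$, which gives (3).
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aigner} F.~Aigner, Fully packed loop configurations: polynomiality and nested arches, \textit{Electron. J. Combin.} 25 (2018), P1.27.

\bibitem{Beil} S.~Beil, Triangular fully packed loop configurations of excess 2, arXiv:1506.00943.

\bibitem{WielandDrift} S.~Beil, I.~Fischer and P.~Nadeau, Wieland gyration for triangular fully packed loop configurations, arXiv:1406.1657.

\bibitem{CanSport} L.~Cantini and A.~Sportiello, Proof of the Razumov--Stroganov conjecture, \textit{J. Combin. Theory Ser. A} 118 (2011), 1549--1574.

\bibitem{CKLN} F.~Caselli, C.~Krattenthaler, B.~Lass and P.~Nadeau, On the number of fully packed loop configurations with a fixed associated matching, \textit{Electron. J. Combin.} 11(2) (2005), R16.

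\bibitem{DFZJ} P.~Di Francesco and P.~Zinn-Justin, Quantum Knizhnik--Zamolodchikov equation, totally symmetric self-complementary plane partitions and alternating sign matrices, \textit{Theoret. and Math. Phys.} 154 (2008), 331--348.

\bibitem{TFPL} I.~Fischer and P.~Nadeau, Fully packed loops in a triangle: matchings, paths and puzzles, \textit{J. Combin. Theory Ser. A} 130 (2015), 64--118.

\bibitem{FK} S.~Fomin and A.~N.~Kirillov, Reduced words and plane partitions, \textit{J. Algebraic Combin.} 6 (1997), 311--319.

\bibitem{FS} S.~Fomin and R.~P.~Stanley, Schubert polynomials and the nilCoxeter algebra, \textit{Adv. Math.} 103 (1994), 196--207.

\bibitem{Fonseca} T.~Fonseca, On some polynomials enumerating fully packed loops configurations, evaluation at negative values, arXiv:1106.4057.

\bibitem{FN} T.~Fonseca and P.~Nadeau, On some polynomials enumerating fully packed loop configurations, \textit{Adv. in Appl. Math.} 47 (2011), 434--462; arXiv:1002.4187.

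\bibitem{FZJ} T.~Fonseca and P.~Zinn-Justin, On some ground state components of the $O(1)$ loop model, \textit{J. Stat. Mech.} (2009), P03025; arXiv:0901.1679.

\bibitem{FL} A.~M.~Fu and A.~Lascoux, Non-symmetric Cauchy kernels for the classical groups, \textit{J. Combin. Theory Ser. A} 116 (2009), 903--917.

\bibitem{KZJ} A.~Knutson and P.~Zinn-Justin, Grassmann--Grassmann conormal varieties, integrability, and plane partitions, \textit{Ann. Inst. Fourier} 69 (2019); arXiv:1612.04465.

\bibitem{Lascoux} A.~Lascoux, Double crystal graphs, in \textit{Studies in Memory of Issai Schur}, Progr. Math. 210, Birkh\"auser, 2003, 95--114.

\bibitem{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, Keys and standard bases, in \textit{Invariant Theory and Tableaux}, IMA Vol. Math. Appl. 19, Springer, 1990, 125--144.

\bibitem{Macdonald} I.~G.~Macdonald, \textit{Notes on Schubert Polynomials}, Publications du LaCIM 6, Montr\'eal, 1991.

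\bibitem{MS} L.~C.~Mihalcea and R.~Singh, Mather classes and conormal spaces of Schubert varieties in cominuscule spaces, arXiv:2006.04842.

\bibitem{Nadeau1} P.~Nadeau, Fully packed loop configurations in a triangle, arXiv:1111.6027.

\bibitem{Nadeau2} P.~Nadeau, Fully packed loop configurations in a triangle and Littlewood--Richardson coefficients, arXiv:1112.0202.

\bibitem{Pasquier} V.~Pasquier, Quantum incompressibility and Razumov Stroganov type conjectures, \textit{Ann. Henri Poincar\'e} 7 (2006), 397--421.

\bibitem{RS} V.~Reiner and M.~Shimozono, Key polynomials and a flagged Littlewood--Richardson rule, \textit{J. Combin. Theory Ser. A} 70 (1995), 107--143.

\bibitem{RSW} E.~Richmond, W.~Slofstra and A.~Woo, The Nash blow-up of a cominuscule Schubert variety, \textit{J. Algebra} 559 (2020), 580--600.

\bibitem{Thapper} J.~Thapper, Refined counting of fully packed loop configurations, \textit{S\'em. Lothar. Combin.} 56 (2007), B56e.

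\bibitem{Zuber} J.-B.~Zuber, On the counting of fully packed loop configurations: some new conjectures, \textit{Electron. J. Combin.} 11 (2004), R13.

\end{thebibliography}

\end{document}
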